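# A short proof of the Chen–Mosconi–Squassina theorem on nonlocal problems with critical Hardy nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of all four existence theorems of Chen, Mosconi and Squassina for the fractional $p$-Laplacian with a Hardy–Sobolev nonlinearity. We minimize directly at the critical exponent, under one-sided Nehari constraints. The energy estimate for sign-changing solutions comes from the test function $\min\{w,L-U\}$, where $w$ is a ground state, $L$ is a constant and $U$ is a bubble. The facts needed about $w$ and $U$ are proved here.

## 1. The theorem and its history

Let $0<s<1<p$ and $0\le\alpha\le ps<N$. Let $\Omega\subset\mathbb R^N$ be a bounded open set containing $0$. Put
$$p'=\frac p{p-1},\qquad p^*_\alpha=\frac{(N-\alpha)p}{N-ps},\qquad p^*=p^*_0,\qquad [u]^p=\iint_{\mathbb R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy.$$
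We work in the spaces
$$\dot W=\{u\in L^{p^*}(\mathbb R^N):[u]<\infty\},\qquad X=\{u\in\dot W:u=0\text{ a.e. outside }\Omega\},$$
with norm $[\,\cdot\,]$. A *solution* of
$$(-\Delta_p)^su=\lambda|u|^{r-2}u+\mu\frac{|u|^{q-2}u}{|x|^\alpha}\ \text{ in }\Omega,\qquad u=0\ \text{ outside }\Omega,$$
is a critical point in $X$ of the $C^1$ functional
$$J(u)=\frac1p[u]^p-\frac\lambda r\int|u|^r\,dx-\frac\mu q\int\frac{|u|^q}{|x|^\alpha}\,dx.$$
Write $u^\pm=\max\{\pm u,0\}$, and define
$$\mathcal N=\{u\in X\setminus\{0\}:\langle J'(u),u\rangle=0\},\qquad \mathcal N_{\rm sc}=\{u\in X:u^\pm\ne0,\ \langle J'(u),u^\pm\rangle=0\}.$$
These sets contain all nonzero solutions and all sign-changing solutions, respectively. A *positive ground state* is a solution that is positive a.e. in $\Omega$ and minimizes $J$ on $\mathcal N$. A *nodal ground state* is a sign-changing solution that minimizes $J$ on $\mathcal N_{\rm sc}$.

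Let $\lambda_{1,\alpha}=\inf_{X\setminus\{0\}}[u]^p/\int|u|^p|x|^{-\alpha}dx$. We assume throughout that
$$\begin{gathered}p\le r<p^*,\qquad p\le q\le p^*_\alpha,\qquad\max\{q,r\}>p,\qquad\lambda,\mu>0,\\ \lambda<\lambda_{1,0}\ \text{ if }r=p,\qquad\mu<\lambda_{1,\alpha}\ \text{ if }q=p.\end{gathered}\tag{H}$$

**Theorem.** *Assume* (H).

* **(a)** *If $q<p^*_\alpha$ or $\alpha=ps$, there are a positive ground state and a nodal ground state.*
* **(b)** *If $q=p^*_\alpha>p$, and either $N\ge p^2s$ or $r>p^*-p'$, there is a positive ground state.*
* **(c)** *If $q=p^*_\alpha>p$ and $r>p^*-1$, there is a nodal ground state.*

For smooth $\Omega$, this is Theorems 1.1–1.4 of Chen, Mosconi and Squassina [CMS]. Part (c) is the hardest.

**Previous work.** The local theory goes back to Brezis and Nirenberg [BN] and, for nodal solutions, to Cerami, Solimini and Struwe [CSS] and Tarantello [T]. For $r=p$, the fractional Brezis–Nirenberg problem was treated in [SV, MPSY, Y]. Minimization on $\mathcal N_{\rm sc}$ is used in [CNW] for subcritical problems, and in [GR] for a critical problem with $p=2$, $\alpha=0$ and large $\lambda$. To my knowledge, the only previous proof of (c) in its full range is that of [CMS].

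**What is new.** The contribution is the proof, which also needs no regularity of $\partial\Omega$.

| Step | In [CMS] | Here |
|---|---|---|
| Compactness | Palais–Smale analysis, subcritical approximation with uniform estimates, concentration-compactness with variable exponents | One application of the Brezis–Lieb and Fatou lemmas (Lemma 3) |
| Nodal energy estimate | Two cutoffs, a Caccioppoli-type estimate, interaction integrals treated separately for $p>2$ and $p\le2$ | A pointwise minimum, with no interaction integrals (§5) |
| Boundedness | Moser-type estimates and regularity theory, uniformly along the approximation | A short iteration for one function (Lemma 7) |
| The bubble | Existence and sharp two-sided asymptotics, quoted from [BMS, MM] | Existence and two integrability facts, proved here (Lemma 5) |

Several ingredients are classical. Relaxing a Nehari constraint to an inequality is a well-known device, and the use of Miranda's theorem for nodal solutions goes back to [CSS]. The existence argument in Lemma 5 follows Lieb's method [L]. The conclusions of that lemma, and the idea of testing with truncations of the bubble, come from [BMS, MM]. Truncating the bubble by composition comes from [MPSY]. Lemma 7 is De Giorgi's iteration, and Lemma 8 is a variant of the familiar submodularity of $[\,\cdot\,]^p$.

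**Results used without proof.** Besides basic integration theory and Lagrange multipliers, we use only the following.

1. *The Sobolev and Hardy inequalities* [MS, FS]. With Hölder's inequality they give $\int|u|^{p^*_\beta}|x|^{-\beta}dx\le C[u]^{p^*_\beta}$ on $\dot W$, for $0\le\beta\le ps$.
2. *Rellich's theorem* [DPV, Theorem 7.1]. A bounded sequence in $\dot W$ has an a.e. convergent subsequence.
3. *The Brezis–Lieb lemma* [BL]. If $f_n$ is bounded in $L^t$ of a measure space, $1\le t<\infty$, and $f_n\to f$ a.e., then $\|f_n\|_t^t=\|f\|_t^t+\|f_n-f\|_t^t+o(1)$.
4. *Rearrangement* [AL, Theorem 9.2], [LL, Theorem 3.4]. Symmetric decreasing rearrangement does not increase $[u]$ and does not decrease $\int|u|^q|x|^{-\alpha}dx$.
5. *Miranda's theorem* [M]. A continuous map $(g_1,g_2):[t_0,t_1]^2\to\mathbb R^2$ has a zero if each $g_i$ is positive where the $i$-th variable equals $t_0$ and negative where it equals $t_1$.

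## 2. One-sided Nehari constraints

The letters $c,C$ denote positive constants. Put
$$Du(x,y)=u(x)-u(y),\qquad d\sigma=\frac{dx\,dy}{|x-y|^{N+ps}},\qquad d\nu=\frac{\mu\,dx}{|x|^\alpha},$$
and $A(u,\varphi)=\int|Du|^{p-2}Du\,D\varphi\,d\sigma$. If $T$ is nondecreasing and $1$-Lipschitz, comparison of the integrands gives
$$[T(u)]^p\le A(u,T(u))\le[u]^p.\tag{1}$$
Define
$$P(u)=\lambda\int|u|^rdx+\int|u|^qd\nu,\qquad F(u)=\frac\lambda r\int|u|^rdx+\frac1q\int|u|^qd\nu,$$
$$K(u)=\frac1pP(u)-F(u)=\lambda\Big(\frac1p-\frac1r\Big)\int|u|^rdx+\Big(\frac1p-\frac1q\Big)\int|u|^qd\nu.$$
Then $J=K$ on $\mathcal N$, and $K(u)=K(u^+)+K(u^-)$.

By (H), at most one term of $P(v)$ has degree $p$, and that term is at most $\theta[v]^p$ for a fixed $\theta<1$. Hence, on $X$,
$$P(v)\le\theta[v]^p+CK(v),\qquad K(v)=o([v]^p)\ \text{ as }[v]\to0.\tag{2}$$

Since $|Du|=|Du^+|+|Du^-|$, we can write
$$E(u):=A(u,u^+)=\int\big(|Du^+|+|Du^-|\big)^{p-1}|Du^+|\,d\sigma.\tag{3}$$
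This formula defines $E(u)\in[0,\infty]$ for every measurable $u$. For $u\in X$, let
$$G(u)=\langle J'(u),u^+\rangle=E(u)-P(u^+).$$
The map $u\mapsto u^+$ is continuous on $X$, by $|Du^+|\le|Du|$ and dominated convergence. So $G$ is continuous.

We shall minimize $K$ on the set
$$\mathcal M=\{u\in X:u^+\ne0,\ G(u)\le0\}$$
and on $\mathcal M\cap(-\mathcal M)$. Set
$$c_1=\inf_{\mathcal M}K,\qquad c_2=\inf_{\mathcal M\cap(-\mathcal M)}K.$$
Clearly $\mathcal N_{\rm sc}\subset\mathcal M\cap(-\mathcal M)$. Since $\langle J'(u),u\rangle=G(u)+G(-u)$, we also have $\mathcal N\subset\mathcal M\cup(-\mathcal M)$. Thus
$$J\ge c_1\ \text{ on }\mathcal N,\qquad J\ge c_2\ \text{ on }\mathcal N_{\rm sc}.\tag{4}$$
Finally, put $u_{a,b}=au^+-bu^-$ for $a,b\ge0$, and
$$\Psi(u)=\sup_{a\ge0}\Big(\frac{a^p}pE(u)-F(au^+)\Big).$$

**Lemma 1.** *Let $u\in X$.*

* (i) *If $u\in\mathcal M$, then $u^+\in\mathcal M$ and $c\le[u^+]^p\le CK(u^+)$, with constants independent of $u$.*
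* (ii) *If $u^+\ne0$, there is $t>0$ such that $G(au)$ has the sign of $t-a$ for all $a>0$. Moreover, $\Psi(u)=K(tu^+)\ge c_1$.*
* (iii) *$G(u_{a,b})$ is nondecreasing in $b$, and $G(-u_{a,b})$ is nondecreasing in $a$.*
* (iv) *$J(u_{a,b})\le\Psi(u)+\Psi(-u)$ for all $a,b\ge0$.*

*In particular, $0<c_1\le c_2<\infty$.*

*Proof.* (i) By (1), $[u^+]^p\le E(u)\le P(u^+)$. So $u^+\in\mathcal M$, and (2) gives both bounds.

(ii) The function $a^{-p}G(au)=E(u)-a^{-p}P(au^+)$ decreases strictly to $-\infty$. By (1) and (2), it is positive for small $a$. Let $t$ be its zero. The function maximized in $\Psi(u)$ has derivative $G(au)/a$. Its maximum is therefore attained at $t$ and equals $K(tu^+)$. By (i), $tu^+\in\mathcal M$.

(iii) This is immediate from (3).

(iv) Jensen's inequality gives
$$\big(a|Du^+|+b|Du^-|\big)^p\le|Du|^{p-1}\big(a^p|Du^+|+b^p|Du^-|\big).$$
Hence $[u_{a,b}]^p\le a^pE(u)+b^pE(-u)$. Also $F(u_{a,b})=F(au^+)+F(bu^-)$. ∎

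**Lemma 2.** *Suppose that $u^\pm\neq0$, $0<t_0<t_1$ and $G(\pm t_0u)>0>G(\pm t_1u)$. For every sufficiently small $h\in X$, there is $(a,b)\in[t_0,t_1]^2$ with $u_{a,b}+h\in\mathcal N_{\rm sc}$.*

*Proof.* Lemma 1(iii) gives $G(u_{t_0,b})>0>G(u_{t_1,b})$ and $G(-u_{a,t_0})>0>G(-u_{a,t_1})$ for $a,b\in[t_0,t_1]$. The square is compact, so these inequalities persist when a small $h$ is added to $u_{a,b}$. For the same reason, all the functions $u_{a,b}+h$ change sign. Apply Miranda's theorem to $\big(G(u_{a,b}+h),\,G(-u_{a,b}-h)\big)$. ∎

By Lemma 1(ii), Lemma 2 applies to any sign-changing $u$, with $t_0$ small, $t_1$ large and $h=0$. With (4) and Lemma 1(iv), this gives
$$c_2\le\Psi(u)+\Psi(-u)\qquad\text{whenever }u\in X,\ u^\pm\ne0.\tag{5}$$

## 3. Direct minimization

If $q=p^*_\alpha>p$, define
$$S=\inf_{u\in\dot W\setminus\{0\}}\frac{[u]^p}{(\int|u|^qd\nu)^{p/q}},\qquad\Lambda=S^{q/(q-p)},\qquad c_*=\Big(\frac1p-\frac1q\Big)\Lambda.$$
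In the remaining cases, which are those of part (a), put $c_*=\infty$.

**Lemma 3.** *Let $u_n\in\mathcal M$ be bounded in $X$, with $u_n\to u$ a.e. and $\limsup K(u_n^+)<c_*$. Then $u\in\mathcal M$.*

*Proof.* Fatou's lemma gives $u\in X$. Put $z_n=u_n^+-u^+$. We claim that, for some $\kappa<1$,
$$P(z_n)\le\kappa[z_n]^p+o(1).$$
By Vitali's theorem, $\int|z_n|^rdx\to0$. The same holds for $\int|z_n|^qd\nu$ if $q<p^*_\alpha$. If $q=p$, take $\kappa=\mu/\lambda_{1,\alpha}$. If $q=p^*_\alpha>p$, the hypothesis and the Brezis–Lieb lemma give $\limsup\int|z_n|^qd\nu<\Lambda$. The claim then follows from the definition of $S$, written as
$$\int|z_n|^qd\nu\le\Big(\frac1\Lambda\int|z_n|^qd\nu\Big)^{1-p/q}[z_n]^p.$$

Now write
$$G(u_n)=\big(E(u_n)-[u_n^+]^p\big)+[u_n^+]^p-P(u_n^+).$$
By (3), the term in parentheses has a nonnegative integrand. Apply Fatou's lemma to it, and the Brezis–Lieb lemma to the other terms. We get
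$$0\ge G(u_n)\ge G(u)+(1-\kappa)[z_n]^p+o(1).$$
Hence $G(u)\le0$. If $u^+=0$, then $G(u)=0$, so $[u_n^+]=[z_n]\to0$. This contradicts Lemma 1(i). ∎

**Proposition 4.** *If $c_1<c_*$, there is a positive ground state, with energy $c_1$. If $c_2<c_1+c_*$, there is a nodal ground state, with energy $c_2$.*

*Proof of the first assertion.* By Lemma 1(i), $c_1$ has a bounded nonnegative minimizing sequence. By Lemma 3 and Fatou's lemma, an a.e. limit $w\ge0$ of a subsequence is a minimizer. We have $G(w)=0$, since otherwise some $aw$ with $a<1$ would lie in $\mathcal M$ and have smaller $K$.

By (4), $w$ minimizes $J$ among nonzero functions under the constraint $\Phi(u):=[u]^p-P(u)=0$. Moreover,
$$\langle\Phi'(w),w\rangle=(p-r)\lambda\int w^rdx+(p-q)\int w^qd\nu<0.$$
So $J'(w)=\ell\,\Phi'(w)$ for some $\ell\in\mathbb R$. Testing with $w$ gives $\ell=0$.

It remains to prove positivity, which is the strong minimum principle (compare [BF]). Let $Z=\{w=0\}$ and $0\le\eta\in C_c^\infty(\Omega)$. The functions $\psi_n=(\eta-nw)^+$ converge pointwise to $\eta1_Z$, and the equation gives $A(w,\psi_n)\ge0$. Wherever $Dw\ge0$ we have $D\psi_n\le|D\eta|$. By symmetry, the integrand of $A(w,\psi_n)$ is therefore bounded above by the integrable function $|Dw|^{p-1}|D\eta|$. Fatou's lemma yields
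$$0\le\limsup_n A(w,\psi_n)\le-2\int_Z\int_{\mathbb R^N}\frac{\eta(x)\,w(y)^{p-1}}{|x-y|^{N+ps}}\,dy\,dx.$$
Since $w\ne0$ and $\eta$ is arbitrary, $|Z\cap\Omega|=0$.

*Proof of the second assertion.* Let $u_n$ be a minimizing sequence for $c_2$. By Lemma 1(i), it is bounded and $K(u_n^\pm)\ge c_1$. Therefore
$$\limsup K(u_n^\pm)\le c_2-c_1<c_*.$$
Pass to an a.e. convergent subsequence, and apply Lemma 3 to $u_n$ and to $-u_n$. The limit $u$ lies in $\mathcal M\cap(-\mathcal M)$, and $K(u)=c_2$ by Fatou's lemma.

Suppose that $G(u)<0$. For $a<1$ close to $1$, we have $G(u_{a,1})<0$ by continuity, and $G(-u_{a,1})\le G(-u)\le0$ by Lemma 1(iii). But $K(u_{a,1})<c_2$, which is impossible. So $G(u)=0$, and likewise $G(-u)=0$. Thus $u\in\mathcal N_{\rm sc}$ and $J(u)=c_2$. Lemma 1(ii) and (iv) also give
$$J(u_{a,b})\le K(u^+)+K(u^-)=c_2\qquad(a,b\ge0).$$

Suppose that $J'(u)\ne0$. Choose $\varphi\in X$ and $\delta\in(0,1)$ such that
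$$\langle J'(u_{a,b}+t\varphi),\varphi\rangle<0\qquad\text{for }|a-1|,\ |b-1|,\ |t|\le\delta.$$
By Lemma 1(ii), Lemma 2 applies with $t_0=1-\delta$, $t_1=1+\delta$ and $h=t\varphi$, for small $t>0$. It gives $a,b$ with $u_{a,b}+t\varphi\in\mathcal N_{\rm sc}$. Then
$$c_2\le J(u_{a,b}+t\varphi)<J(u_{a,b})\le c_2,$$
a contradiction. ∎

This proves **part (a)**, where $c_*=\infty$. From now on $q=p^*_\alpha>p$, and we put $\gamma=q/p-1>0$. It remains to verify the two strict inequalities in Proposition 4.

## 4. The bubble, and the proof of (b)

For $\tau>0$, let $u_\tau(x)=\tau^{-1}u(x/\varepsilon)$, where $\varepsilon^{N-ps}=\tau^p$. Then $\varepsilon^{N-\alpha}=\tau^q$ and $\varepsilon^N=\tau^{p^*}$. This scaling preserves $[u]$ and $\int|u|^qd\nu$. We write $u\wedge k=\min\{u,k\}$.

**Lemma 5.** *There is a nonnegative, radially nonincreasing $U\in\dot W$ with the following properties.*

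* (i) *$[U]^p=\int U^qd\nu=\Lambda$, and $A(U,\varphi)=\int U^{q-1}\varphi\,d\nu$ for all $\varphi\in\dot W$.*
* (ii) *$m:=\int U^{q-1}d\nu<\infty$.*
* (iii) *If $N=p^2s$, then $\int U^pdx=\infty$.*

Part (iii) is needed only for the borderline case $N=p^2s$, $r=p$ of (b).

*Proof.* (i) Take a nonnegative, radially nonincreasing minimizing sequence $v_n$ for $S$, with $\int v_n^qd\nu=1$. Hardy's inequality gives
$$1=\mu\int\big(|x|^{\frac{N-ps}p}v_n\big)^{q-p}\frac{v_n^p}{|x|^{ps}}\,dx\le C\sup_{x\ne0}\big(|x|^{\frac{N-ps}p}v_n(x)\big)^{q-p}.$$
After rescaling, we may therefore assume that $v_n\ge c$ on the unit ball. A subsequence converges a.e. to some $v$, with $t:=\int v^qd\nu\in(0,1]$. By the Brezis–Lieb lemma,
$$S=[v]^p+\lim[v_n-v]^p\ge S\big(t^{p/q}+(1-t)^{p/q}\big).$$
Since $p<q$, this forces $t=1$, and $v$ is a minimizer. Put $U=\Lambda^{1/q}v$. The stated equation is its Euler–Lagrange equation.

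(ii) For $k>0$, let
$$\phi(k)=A(U,U\wedge k)=\int U^{q-1}(U\wedge k)\,d\nu.$$
This function is positive and concave, and $\phi(k)\to0$ as $k\to0$. By (1), with $C_1=S^{-q/p}$, we have for a.e. $k$
$$\phi(k)-k\phi'(k)=\int_{\{U\le k\}}U^qd\nu\le C_1[U\wedge k]^q\le C_1\phi(k)^{1+\gamma}.$$
This says that the locally Lipschitz function $k^\gamma\big(\phi(k)^{-\gamma}-C_1\big)$ has nonpositive derivative. That function is positive for small $k$, so $(k/\phi(k))^\gamma$ stays bounded away from $0$ as $k\to0$. By monotone convergence, $m=\lim_{k\to0}\phi(k)/k<\infty$.

(iii) Fix $\eta\in C_c^\infty(\mathbb R^N)$ with $0\le\eta\le1$ and $\eta=1$ on $B_2$. Test the equation with $\eta_R=\eta(\cdot/R)$, and put $k=U(R)$.

If $x,y\notin B_R$, then $DU=D(U\wedge k)$. If $x\in B_R$ and $D\eta_R(x,y)\ne0$, then $y\notin B_{2R}$, so $|x-y|\ge R$ and $0\le DU\le U(x)$. Since $[U\wedge k]^p\le mk$, Hölder's inequality gives
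$$\begin{aligned}\int U^{q-1}\eta_R\,d\nu&\le[U\wedge k]^{p-1}[\eta_R]+CR^{-ps}\int_{B_R}U^{p-1}dx\\&\le C\big(U(R)^{p-1}R^{N-ps}\big)^{1/p}+CR^{-ps}\int_{B_R}U^{p-1}dx.\end{aligned}$$
Suppose that $U\in L^p$. Then $R^NU(R)^p\le C\int_{|x|>R/2}U^pdx\to0$ as $R\to\infty$. For $N=p^2s$, this means $U(R)^{p-1}=o(R^{ps-N})$. The right side above then tends to $0$, while the left side tends to $m>0$. This is a contradiction. ∎

Each $U_\tau$ also satisfies (i), and $\int U_\tau^{q-1}d\nu=m\tau$. Hence
$$[U_\tau\wedge k]^p\le A(U_\tau,U_\tau\wedge k)\le mk\tau\qquad(k\ge0).\tag{6}$$
Fix a ball $B_\rho\subset\Omega$ and take $k=U_\tau(\rho)$. Since $U_\tau\wedge k=k$ on $B_\rho$, Sobolev's inequality and (6) give $k^p\le Ck\tau$. Thus
$$U_\tau\le C_0\tau^{1/(p-1)}\quad\text{outside }\Omega.\tag{7}$$

**Lemma 6.** *Let $k=k(\tau)\ge C_0\tau^{1/(p-1)}$ stay bounded as $\tau\to0$, and let $V=(U_\tau-k)^+$. For small $\tau$, we have $V\in X\setminus\{0\}$ and*
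$$c_1\le\sup_{b\ge0}\Big(\frac{b^p}p\Lambda-F(bV)\Big)\le c_*+Ck\tau-c\,\tau^{p^*-r}\int\big((U-k\tau)^+\big)^rdx,$$
*with $c,C$ independent of $\tau$. The last integral tends to $\int U^rdx\in(0,\infty]$.*

*Proof.* By (7), $V\in X$. Convexity gives $V^q\ge U_\tau^q-qkU_\tau^{q-1}$, so for small $\tau$
$$\int V^qd\nu\ge\Lambda-qmk\tau\ge\Lambda/2.$$
Since $[V]^p\le\Lambda$, the supremum is at least $\Psi(V)\ge c_1$. A maximum point $b$ therefore satisfies $\Lambda b^p/p-\Lambda b^q/(2q)\ge c_1$. This confines $b$ to a fixed compact subinterval of $(0,\infty)$. The value at $b$ is at most
$$\Lambda\Big(\frac{b^p}p-\frac{b^q}q\Big)+b^qmk\tau-\frac\lambda rb^r\int V^rdx\le c_*+Ck\tau-c\int V^rdx.$$
A change of variables gives the stated bound. The last assertion follows from Fatou's lemma and $(U-k\tau)^+\le U$. ∎

**Proof of (b).** Take $k=C_0\tau^{1/(p-1)}$ in Lemma 6. Then
$$c_1\le c_*+C\tau^{p'}-c\,\tau^{p^*-r}\int\big((U-C_0\tau^{p'})^+\big)^rdx.$$
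If $r>p^*-p'$, this gives $c_1<c_*$ for small $\tau$. The number $p-(p^*-p')$ has the sign of $N-p^2s$, so the only remaining case is $N=p^2s$ and $r=p$. There $p^*-r=p'$, and the integral tends to infinity by Lemma 5(iii). Again $c_1<c_*$, and Proposition 4 applies. ∎

## 5. Proof of (c)

Assume $r>p^*-1$. Since $p'>1$, the proof of (b) provides a positive ground state $w$ with $\Psi(w)=K(w)=c_1$.

**Lemma 7.** *The function $w$ is bounded.*

*Proof.* For $k\ge1$ and $j\ge0$, put
$$k_j=k(2-2^{-j}),\qquad w_j=(w-k_j)^+,\qquad Y_j=[w_j]^p.$$
We have $Y_j\le Y_0$, and $Y_0\to0$ as $k\to\infty$ by dominated convergence. So we may assume $Y_0\le1$.

On $\{w>k_{j+1}\}$ we have $1\le w\le2^{j+2}w_j$. Test the equation with $w_{j+1}$, and use (1) and the Hardy–Sobolev inequalities. With $H=2^{p^*}$ and $C$ independent of $j$ and $k$, we obtain
$$Y_{j+1}\le\lambda\int_{\{w>k_{j+1}\}}w^{p^*}dx+\int_{\{w>k_{j+1}\}}w^qd\nu\le CH^jY_j^{1+\gamma}.$$
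Choose $k$ so large that $CY_0^\gamma\le H^{-1/\gamma}$. By induction, $Y_j\le H^{-j/\gamma}Y_0\to0$. Hence $w\le2k$. ∎

The next observation replaces all interaction estimates.

**Lemma 8.** *If $f,g$ are measurable and $u=\min\{f,g\}$, then*
$$E(u)\le E(f)+E(g),\qquad E(-u)\le E(-f)+E(-g).$$

*Proof.* Fix $x,y$, say with $u(x)\ge u(y)$. Choose $h\in\{f,g\}$ with $h(y)=u(y)$. Then
$$h(y)=u(y)\le u(x)\le h(x).$$
So at this pair of points, $|Du|^{p-1}|Du^\pm|\le|Dh|^{p-1}|Dh^\pm|$. Bound the right side by the sum of the corresponding terms for $f$ and $g$, and integrate. ∎

Let $L=\|w\|_\infty+1$. For small $\tau$, define
$$u=\min\{w,\ L-U_\tau\}.$$
By (7), the set $O=\{U_\tau>1\}$ lies in $\Omega$. Outside $O$ we have $u=w$. Moreover,
$$\nu(O)\le\int U_\tau^{q-1}d\nu=m\tau,\qquad|O|\le C\nu(O)\le C\tau.\tag{8}$$
Note that $(L-U_\tau)^+=L-(U_\tau\wedge L)$ and $E(-w)=0$. Lemma 8, together with (6) and (1), therefore gives
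$$E(u)\le[w]^p+A(U_\tau,U_\tau\wedge L)\le[w]^p+mL\tau,\qquad E(-u)\le[U_\tau]^p=\Lambda.\tag{9}$$
In particular, $[u]^p=E(u)+E(-u)$ is finite, and $u\in X$.

*The positive part.* The function $w$ is bounded and equals $u^+$ outside $O$. So (8) shows that $u^+\ne0$ and $F(au^+)\ge(1-C\tau)F(aw)$ for all $a\ge0$. By (9),
$$\frac{a^p}pE(u)-F(au^+)\le J(aw)+C\tau\big(a^p+F(aw)\big).$$
For small $\tau$, the right side is negative beyond a fixed value of $a$. Since $J(aw)\le\Psi(w)=c_1$, we get
$$\Psi(u)\le c_1+C\tau.$$

*The negative part.* We have $u^-=(U_\tau-L)^+$. By (9) and Lemma 6 with $k=L$, this function is nonzero and
$$\Psi(-u)\le c_*+C\tau-c\,\tau^{p^*-r}.$$

Adding the two bounds and using (5), we obtain
$$c_2\le c_1+c_*+C\tau-c\,\tau^{p^*-r}.$$
Since $p^*-r<1$, a small $\tau$ gives $c_2<c_1+c_*$. Proposition 4 now provides a nodal ground state. This proves (c) and completes the proof of the Theorem. ∎
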